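\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{Self-similar solutions for nonlinear fractional diffusion in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

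\begin{abstract}
We study the equation $\partial_tu+(-\Delta_p)^su^m=0$ with zero exterior condition in an arbitrary open cone of $\Rd$, for $m(p-1)>d/(d+sp)$. It includes the fractional porous medium equation and the fractional $p$-Laplacian flow. We prove that, up to scaling, there is exactly one positive self-similar solution decaying like $|x|^{-d-sp}$. It attracts all non-negative solutions with such decay, at a polynomial rate and up to the boundary. For $p\neq2$ its exponent is obtained without any conservation law. We also find the large-time limit for arbitrary non-negative data.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\ge1$ and a cone $\Gamma\subseteq\Rd$, by which we mean a non-empty open set invariant under dilations. Nothing else is assumed about $\Gamma$. Let $1<p<\infty$, $0<\alpha<p$ and $m>0$. Put $\Phi(r)=|r|^{p-2}r$, let $\nu(z)$ be a positive multiple of $|z|^{-d-\alpha}$, and let
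\[
Lv(x)=\mathrm{p.v.}\int_\Rd\Phi\big(v(x)-v(y)\big)\nu(x-y)\ud y
\]
be the fractional $p$-Laplacian $(-\Delta_p)^s$ with $s=\alpha/p$. For $p=2$ we normalize $\nu$ so that $L=(-\Delta)^{\alpha/2}$. We consider the problem
\begin{equation}\label{eq:pde}
\partial_tu+L(u^m)=0\ \text{ in }\Gamma,\qquad u=0\ \text{ outside }\Gamma,\qquad u(0)=f\ge0,
\end{equation}
and denote by $u(t)=S_tf$ its semigroup solution (see Section~\ref{sec:prelim}). Throughout, we assume that
\begin{equation}\label{eq:range}
n:=m(p-1)>\frac{d}{d+\alpha}.
\end{equation}
This covers all slow diffusions $n>1$, the homogeneous case $n=1$, and a range of fast diffusions. Let
\[
W(x)=1\wedge|x|^{-d-\alpha},\qquad \cK=\{f\colon 0\le f\le KW\ind_\Gamma\text{ for some }K<\infty\}.
\]
We first classify the self-similar solutions in $\cK$.

\begin{theorem}\label{thm:1}
There are $\beta\in[0,\alpha)$ and $F\in\cK$, positive a.e.\ in $\Gamma$, such that with
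\begin{equation}\label{eq:ab}
b=\frac1{\alpha+(n-1)(d+\beta)},\qquad a=(d+\beta)b,
\end{equation}
the functions
\begin{equation}\label{eq:Psi}
\Psi^A_t(x)=A^{\alpha b}\,t^{-a}F\big((A^{n-1}t)^{-b}x\big),\qquad A,t>0,
\end{equation}
increase with $A$ and satisfy $S_r\Psi_t^A=\Psi^A_{t+r}$ for $r\ge0$. Conversely, let $0\neq\tilde F\in\cK$ and $\tilde a,\tilde b\in\R$ satisfy $S_{t-1}\tilde F=t^{-\tilde a}\tilde F(t^{-\tilde b}\,\cdot)$ for $t\ge1$. Then $\tilde a=a$, $\tilde b=b$, and $\tilde F=\Psi_1^A$ for some $A>0$.
\end{theorem}

The profile $F$ is constructed in Section~\ref{sec:ren}. Its uniqueness follows from our main result, which describes all solutions in $\cK$ at once near the vertex, along the boundary and in the tail.

\begin{theorem}\label{thm:2}
There is $\omega=\omega(d,p,\alpha,m,\Gamma)>0$ with the following property. For every $0\neq f\in\cK$ there are $A=\cM(f)\in(0,\infty)$ and $C<\infty$ such that, for all large $t$,
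\begin{equation}\label{eq:main}
\Psi_t^{A-Ct^{-\omega}}\le S_tf\le\Psi_t^{A+Ct^{-\omega}}\qquad\text{a.e.\ in }\Gamma.
\end{equation}
In particular, $\|S_tf-\Psi^A_t\|_q/\|\Psi_t^A\|_q=O(t^{-\omega/q})$ for $1\le q<\infty$. If $n=1$, then $S_tf/\Psi^A_t=1+O(t^{-\omega})$ in $L^\infty(\Gamma)$.
\end{theorem}

The functional $\cM$ is monotone, homogeneous of degree one and constant along solutions, so it serves as a nonlinear mass. For an arbitrary measurable $f\ge0$ on $\Gamma$ we define $S_tf$ and $\cM(f)$ as the increasing limits of $S_t(f\wedge kW)$ and $\cM(f\wedge kW)$ as $k\to\infty$. The next result requires no condition on the data.

\begin{theorem}\label{thm:3}
Let $f\ge0$ be measurable and not a.e.\ zero on $\Gamma$, and let $A=\cM(f)\in(0,\infty]$. Put $\Psi_1^\infty=\infty$. Then, as $t\to\infty$,
\[
t^a\,S_tf(t^b\,\cdot)\to\Psi_1^A\qquad\text{locally in measure on }\Gamma.
\]
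For $f(x)=1\wedge|x|^{-\gamma}$ with $\gamma>0$, we have $A<\infty$ if and only if $\gamma>d+\beta$.
\end{theorem}

The exponent $\beta$ is discussed in Subsection~\ref{sec:appl}. For $p=2$ and every $m$ it equals the homogeneity degree of the Martin kernel $M_\Gamma$ of Ba\~nuelos and Bogdan \cite{BB}. In that case $\cM(f)$ is a multiple of $\int fM_\Gamma$, and convergence holds in $L^1(M_\Gamma)$ for all non-negative $f$ in that space. For $p\ne2$ and a proper cone we have no conserved integral from which to compute $\beta$. It is selected by the dynamics, as in self-similarity of the second kind \cite{Bar}. For $p>2$ and narrow cones it is not the degree of any positive homogeneous $L$-harmonic function.

We now compare these results with earlier work. The linear case $p=2$, $m=1$ was treated in Lipschitz cones by Bogdan, Palmowski and Wang \cite{BPW}. Our starting point is the paper of Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite{BKLP}, who constructed the self-similar solution of the linear equation in fat cones and proved convergence to it in weighted Lebesgue norms. See Le\.zaj \cite{Lez} for non-symmetric stable processes. The proofs in \cite{BKLP} rest on the invariance of $M_\Gamma$, the Doob transform and two-sided heat kernel bounds, none of which is at hand for \eqref{eq:pde} in general.

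For the nonlinear equations on $\Gamma=\Rd$, V\'azquez constructed the Barenblatt solutions and proved convergence to them when $p=2$ \cite{V14} and when $m=1$ \cite{V20,V21}. There the exponents are dictated by conservation of mass. These papers also show that \eqref{eq:range} is the threshold for the decay $|x|^{-d-\alpha}$ of the profile. For $p=2$ and $m>1$, sharp global estimates in bounded smooth domains are due to Bonforte, Figalli and Ros-Oton \cite{BFR} and Bonforte, Figalli and V\'azquez \cite{BFV}. Among local equations, the closest results concern the dipole solution of the porous medium equation \cite{HV}, the anomalous exponent of the dual porous medium equation, and hence of the $p$-Laplacian on the half-line \cite{BHV}, and fully nonlinear uniformly parabolic equations in $\Rd$ \cite{AT}. To our knowledge, Theorems \ref{thm:1}--\ref{thm:3} are new for the nonlinear equations already on the half-line, and the rate in Theorem~\ref{thm:2} is new for them already on $\Rd$.

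The method uses only order, scaling and the jumps. When one solution lies above another, the jumps carry their difference to every point $x$ at a rate of order $W(x)$. This mechanism is familiar from nonlocal boundary Harnack inequalities and barrier constructions \cite{BKK,RS,BFR,IMS}. We spend this gain on raising the amplitude of the lower solution while adjusting its clock. Thus solutions serve as their own barriers, and the boundary never has to be examined. The exponent then comes from a submultiplicative function, and $F$ is an equilibrium of an Ornstein--Uhlenbeck type semigroup, as in \cite{BJKP,BKLP}. The rate follows by squeezing, in the spirit of the stability theory of traveling waves \cite{FM,Chen}. For $p>2$ the gain degenerates between points where the solution takes the same value. We overcome this by taking a median over three separated ranges of values.

The exponent $\omega$ that we obtain is not explicit. We do not treat sign-changing data or $n\le d/(d+\alpha)$.

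\begin{example}
Consider $\partial_tu+(-\Delta)^{1/2}u^2=0$ on $\Gamma=(0,\infty)$. Here $M_\Gamma(x)=x^{1/2}$, so $\beta=1/2$, $a=3/5$ and $b=2/5$. For $f\in\cK$,
\[
\lim_{t\to\infty}t^{3/5}\|S_tf\|_\infty=c\Big(\int_0^\infty f(x)x^{1/2}\ud x\Big)^{2/5},
\]
with $c>0$ independent of $f$. On the whole line the decay is $t^{-1/2}$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Functions on $\Gamma$ are extended by zero, and inequalities between functions hold almost everywhere. The letters $c,C$ denote positive constants which may change from line to line and may depend on the equation and the cone. We write $B_r$ for the ball of radius $r$ about the origin, $|E|$ for Lebesgue measure, and $W_\Gamma=W\ind_\Gamma$. For $h,R>0$ we let
\[
f^{h,R}(x)=hf(x/R).
\]
Condition \eqref{eq:range} says that
\[
\sigma:=n(d+\alpha)-d=\alpha+(n-1)(d+\alpha)>0,
\]
or that $W^n$ is integrable. We will often use the elementary bounds
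\begin{equation}\label{eq:W}
W(x/R)\le R^{d+\alpha}W(x)\quad(R\ge1),\qquad \nu(x-y)\ge c_0W(x)W(y).
\end{equation}
The second one holds because $|x-y|\le2(1\vee|x|)(1\vee|y|)$.

Let
\[
\cE(v,\phi)=\frac12\iint\Phi\big(v(x)-v(y)\big)\big(\phi(x)-\phi(y)\big)\nu(x-y)\ud x\ud y,\qquad[v]=\cE(v,v)^{1/p}.
\]
The exterior condition is expressed by the reflexive space $V$, the closure of $C_c^\infty(\Gamma)$ in the norm $[v]+\|v\|_{1+1/m}$. It has the following property:
\begin{equation}\label{eq:ideal}
v\in V,\quad0\le\phi\le C|v|,\quad[\phi]<\infty\quad\Longrightarrow\quad\phi\in V.
\end{equation}
Indeed, let $C_c^\infty(\Gamma)\ni v_j\to v$. The functions $\phi\wedge C|v_j|$ have compact support in $\Gamma$, so they lie in $V$ by mollification. They are bounded in $V$ and converge to $\phi$ in $L^{1+1/m}$. This also shows that every non-negative $\phi\in V$ is a weak limit of non-negative functions from $C_c^\infty(\Gamma)$.

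For $f\in\cK$ and $\delta>0$, the strictly convex coercive functional
\begin{equation}\label{eq:functional}
\int\Big(\frac m{m+1}|v|^{1+1/m}-fv\Big)+\frac\delta p[v]^p
\end{equation}
has a unique minimizer $v\in V$. It is non-negative, since $|v|$ is also a minimizer. We put $J_\delta f=v^{1/m}$. Then $u=J_\delta f$ is characterized by $u^m\in V$ and
\begin{equation}\label{eq:res}
\int u\phi+\delta\,\cE(u^m,\phi)=\int f\phi,\qquad\phi\in V.
\end{equation}
All our comparison arguments come from the following form of Kato's inequality, in which the nonlocal term is retained.

\begin{lemma}\label{lem:kato}
Let $u,w\ge0$, $w^m\in V$, $[u^m]<\infty$ and $E=\{w>u\}$. Let $r\ge0$ be integrable on $E$. Assume that
\[
\int(w-u)\phi+\delta\big(\cE(w^m,\phi)-\cE(u^m,\phi)\big)\le\int r\phi
\]
for all bounded non-negative $\phi\in V$ vanishing outside $E$. For $x\in E$ put
\begin{equation}\label{eq:N}
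N(x)=\int_{E^c}\Big(\Phi\big(w^m(x)-w^m(y)\big)-\Phi\big(u^m(x)-u^m(y)\big)\Big)\nu(x-y)\ud y.
\end{equation}
The integrand in \eqref{eq:N} is non-negative, and $\int_E(w-u)+\delta\int_EN\le\int_Er$. In particular, if $r\le\delta N$ on $E$, then $w\le u$.
\end{lemma}

\begin{proof}
Let $z=w^m-u^m$ and $\phi_k=1\wedge kz_+$. By \eqref{eq:ideal}, $\phi_k\in V$. For all $x,y$, the difference of the two values of $\Phi$ in \eqref{eq:N} has the sign of $z(x)-z(y)$. So its product with $\phi_k(x)-\phi_k(y)$ is non-negative. Keeping only the pairs with exactly one point in $E$, we get $\cE(w^m,\phi_k)-\cE(u^m,\phi_k)\ge\int_EN\phi_k$. Since $\phi_k\uparrow\ind_E$, monotone convergence completes the proof.
\end{proof}

\begin{lemma}\label{lem:tail}
There is $C_0$, independent of $\Gamma$, such that if $f\in\cK$ and $f\le W^{h,R}$, then $J_\delta f\le W^{h,R'}$, where $(R')^\alpha=R^\alpha+C_0h^{n-1}\delta$.
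\end{lemma}

\begin{proof}
Let $v=W^m$. Since $v$ and $\nabla v$ are in $L^p$, we have $[v]<\infty$. We claim that
\begin{equation}\label{eq:barrier}
\cE(v,\phi)\ge-C_0\int_{|x|>1}W\phi,\qquad0\le\phi\in V.
\end{equation}
It suffices to take $\phi\in C_c^\infty(\Gamma)$. Then $-\cE(v,\phi)=\lim_{\ve\to0}\int I_\ve\phi$, where
\[
I_\ve(x)=\int_{|z|>\ve}\Phi\big(v(x+z)-v(x)\big)\nu(z)\ud z,\qquad 0<\ve<1/2.
\]
Clearly $I_\ve(x)\le0$ if $|x|\le1$. Let $|x|>1$. The region $|z|\ge|x|/2$ contributes at most $C|x|^{-d-\alpha}\int W^n$. In the remaining region we bound $v(x+z)$ by $|x+z|^{-m(d+\alpha)}$. With $e=x/|x|$, its contribution is then at most
\[
|x|^{-d-\alpha-\sigma}\int_{\ve/|x|<|z|<1/2}\Phi\big(|e+z|^{-m(d+\alpha)}-1\big)\nu(z)\ud z.
\]
The argument of $\Phi$ is $X+Y$, where $X=-m(d+\alpha)\,e\cdot z$ and $|Y|\le C|z|^2$. The function $\Phi(X)$ is odd in $z$, and
\[
|\Phi(X+Y)-\Phi(X)|\le C(|X|+|Y|)^{p-2}|Y|\le C|z|^p\Big(1+\big|e\cdot z/|z|\big|^{p-2}\Big).
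\]
The right-hand side is integrable against $\nu$ on $B_{1/2}$, because $p>\alpha$ and $p>1$. This proves \eqref{eq:barrier}.

Let $u=W^{h,R'}$. By \eqref{eq:barrier} and scaling, in the weak sense,
\[
u+\delta L(u^m)\ge u\ind_{\{|x|\le R'\}}+(R/R')^\alpha u\ind_{\{|x|>R'\}}\ge W^{h,R}\ge f.
\]
Now apply Lemma~\ref{lem:kato} with $w=J_\delta f$ and $r=0$.
\end{proof}

Let $\cD$ be the set of $u\in\cK$ such that $u^m\in V$ and $\cE(u^m,\phi)=\int g\phi$ for some $g$ with $|g|\in\cK$ and all $\phi\in V$. We then write $\cA u=g$. By Lemma~\ref{lem:kato},
\[
\|(w-u)_+\|_1\le\|(w+\delta\cA w-u-\delta\cA u)_+\|_1,\qquad u,w\in\cD,
\]
so $\cA$ is accretive in $L^1(\Gamma)$. By Lemma~\ref{lem:tail}, $J_\delta=(I+\delta\cA)^{-1}$ maps $\cK$ into $\cD$.

Moreover, $J_\delta f\to f$ in $L^1$ as $\delta\to0$. Indeed, $V$ is dense in $L^{1+1/m}(\Gamma)$, so the first integral in \eqref{eq:functional}, evaluated at the minimizer, tends to its minimum over that space. Its integrand is strictly convex and is minimized at $v=f^m$. This gives a.e.\ convergence along subsequences, and Lemma~\ref{lem:tail} gives a majorant.

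By the Crandall--Liggett theorem \cite{CL}, the closure of $\cA$ generates a strongly continuous contraction semigroup $S_t$ on the non-negative part of $L^1(\Gamma)$. We use the version with unequal steps \cite{Kob}: for $f\in\cK$,
\begin{equation}\label{eq:CL}
\|J_{\delta_k}\cdots J_{\delta_1}f-S_{\delta_1+\dots+\delta_k}f\|_1\to0\quad\text{as }\max_i\delta_i\to0,
\end{equation}
uniformly as long as $\delta_1+\dots+\delta_k$ stays bounded. This is the usual way to solve \eqref{eq:pde}; compare \cite{PQRV,MRT}.

The operators $S_t$ preserve order, and $\|S_tf\|_1$ is non-increasing in $t$. Since $\Gamma$ is a cone, $\cA(u^{h,R})=h^{n-1}R^{-\alpha}(\cA u)^{h,R}$, and therefore
\begin{equation}\label{eq:scaling}
S_t(f^{h,R})=\big(S_{th^{n-1}R^{-\alpha}}f\big)^{h,R}.
\end{equation}
Lemma~\ref{lem:tail} yields
\begin{equation}\label{eq:tail}
f\le W^{h,R}\quad\Longrightarrow\quad S_tf\le W^{h,R'},\qquad(R')^\alpha=R^\alpha+C_0h^{n-1}t.
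\end{equation}
The same bound holds for the products in \eqref{eq:CL} with total step at most $t$.

Let $u_k=J_\delta^kf$. Testing \eqref{eq:res} with $u_k^m$ and using Young's inequality, we get the energy bound $\sum_k\delta[u_k^m]^p\le\|f\|_{m+1}^{m+1}$. By H\"older's inequality,
\begin{equation}\label{eq:weak}
\Big|\int(S_tf-f)\zeta\Big|\le t^{1/p}\,\|f\|_{m+1}^{(m+1)(p-1)/p}\,[\zeta],\qquad\zeta\in C_c^\infty(\Gamma).
\end{equation}
The energy bound and a.e.\ convergence also let us pass to the limit in \eqref{eq:res}. So for $f\in\cK$, the function $S_tf$ is a weak solution of \eqref{eq:pde}.

We end this section with a smoothing estimate.

\begin{lemma}\label{lem:smooth}
For $K,\ve>0$ there is $\eta>0$, independent of $\Gamma$, such that $S_1f\le\ve$ whenever $f\in\cK$, $f\le K$ and $\|f\|_1\le\eta$.
\end{lemma}

\begin{proof}
We may assume $\ve<K$. Let $1/\delta$ be an integer, $w_k=J_\delta^kf$ and $\ell_k=K-(K-\ve)k\delta$ for $k\le1/\delta$. Suppose that $w_{k-1}\le\ell_{k-1}$. Then Lemma~\ref{lem:kato} applies with $w=w_k$, $u=\ell_k$ and $r=K\delta$. The set $Z=\{w_k>\ve/2\}$ has measure at most $2\eta/\ve$. Hence, for $x\in E$,
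\[
N(x)\ge\big(\ve^m-(\ve/2)^m\big)^{p-1}\int_{Z^c}\nu(x-y)\ud y\ge c(\ve)\eta^{-\alpha/d}.
\]
For small $\eta$ this exceeds $K$, so $w_k\le\ell_k$. We conclude by induction and \eqref{eq:CL}.
\end{proof}

\section{Renormalization}\label{sec:ren}\subsection{Comparison with a defect}
For $K\ge1$ and $u,w\in\cK$ with $u,w\le KW$, we define the \emph{gain} of $u$ over $w$,
\[
G_K(u,w)=\inf_{0\le z\le K}\int\Big(\Phi\big(u^m(y)-z^m\big)-\Phi\big(w^m(y)-z^m\big)\Big)_+W(y)\ud y.
\]
The expression in the large parentheses is uniformly continuous in $(z,u,w)\in[0,K]^3$, and $W\in L^1\cap L^\infty$. So $G_K$ is uniformly continuous with respect to the $L^1$ norm.

In \eqref{eq:N} we may replace $w^m(x)$ by the smaller number $u^m(x)$. Taking $z=u(x)$ and using \eqref{eq:W}, we obtain
\begin{equation}\label{eq:NG}
N(x)\ge c_0\,G_K(u,w)\,W(x),\qquad x\in E.
\end{equation}
To estimate the gain, for a compact interval $I\subset(0,\infty)$ we let
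\[
\Lambda_I(f)=\int_I|\{f>\ell\}|\ud\ell .
\]
This functional is monotone and $1$-Lipschitz in $L^1$.

\begin{lemma}\label{lem:gain}
Let $u,w\in\cK$ and $u,w\le KW$.
\begin{enumerate}
\item[(i)] If $\|(u-w)_+\|_1\ge\eta>0$, then $G_K(u,w)\ge c(K,\eta)>0$.
\item[(ii)] If $I,I'\subset(0,\infty)$ are disjoint compact intervals, then
\[
G_K(u,w)\ge c(K,I,I')\min\big\{\Lambda_I(u)-\Lambda_I(w),\ \Lambda_{I'}(u)-\Lambda_{I'}(w)\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $r$ with $\int_{B_r^c}KW\le\eta/3$. The set of $y\in B_r$ with $u(y)-w(y)\ge\eta/(3|B_r|)$ has measure at least $\eta/(3K)$. On this set the integrand in $G_K$ is bounded below, by compactness and strict monotonicity of $\Phi$.

(ii) By the Fubini--Tonelli theorem, the integral in $G_K$ equals
\[
\int_0^\infty n\ell^{m-1}|\ell^m-z^m|^{p-2}\int_{\{w\le\ell<u\}}W(y)\ud y\ud\ell .
\]
Given $z\in[0,K]$, one of the two intervals is at distance at least $\operatorname{dist}(I,I')/2$ from $z$. For $\ell$ in that interval, the factor in front of the inner integral is bounded below. Also, $W\ge\ell/K$ on $\{u>\ell\}$, and $|\{w\le\ell<u\}|\ge|\{u>\ell\}|-|\{w>\ell\}|$.
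\end{proof}

Let $\rho\colon[0,T]\to[0,\infty)$ be continuous. We say that a continuous curve $w\colon[0,T]\to L^1(\Gamma)$ has \emph{bound} $K$ and \emph{defect} $\rho$ if the following holds. For each small $\delta$ with $T/\delta$ an integer, there are $w_k\in\cD$, $1\le k\le T/\delta$, such that, with $w_0=w(0)$,
\begin{equation}\label{eq:defect}
w_k\le KW,\qquad|w_k+\delta\cA w_k-w_{k-1}|\le\delta\rho(k\delta)W,
\end{equation}
and $\max_k\|w_k-w(k\delta)\|_1\to0$ as $\delta\to0$. This expresses the inequality $|\partial_tw+L(w^m)|\le\rho W$. The next lemma says that the gain compensates for a defect.

\begin{lemma}\label{lem:comp}
Let $u$ and $w$ be curves with bound $K$ and defects $\rho_1$ and $\rho_2$, and let $\rho=\rho_1+\rho_2$. If $w(0)\le u(0)$ and
\[
\rho(t)<c_0\,G_K\big(u(t),w(t)\big)\qquad\text{for all }t\in\operatorname{supp}\rho,
\]
then $w(t)\le u(t)$ for $0\le t\le T$.
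\end{lemma}

\begin{proof}
The support of $\rho$ is compact and $G_K$ is uniformly continuous. So for small $\delta$ we have $\rho(k\delta)\le c_0G_K(u_k,w_k)$ for every $k$. If $w_{k-1}\le u_{k-1}$, then Lemma~\ref{lem:kato} applies to $u_k$ and $w_k$ with $r=\delta\rho(k\delta)W$. By \eqref{eq:NG}, $r\le\delta N$ on $E$, so $w_k\le u_k$. It remains to let $\delta\to0$.
\end{proof}

We use two kinds of curves.

\begin{lemma}\label{lem:curves}
\textup{(i)} Let $f\in\cK$ and $f\le KW$. Let $A\in C^1[0,T]$ be positive, or let $A(t)=\ve t$ with $\ve>0$. Put
\[
\tau(t)=\int_0^tA(r)^{n-1}\ud r,\qquad K'=K\big(1+2C_0K^{n-1}\tau(T)\big)^{(d+\alpha)/\alpha}.
\]
Then $w(t)=A(t)S_{\tau(t)}f$ has bound $2K'\max A$ and defect $K'|A'|$. In particular, solutions have defect zero.

\textup{(ii)} Let $\psi\in\cD$, $\psi\le K_1W$ and $|\cA\psi|\le K_2W$. Let $A\ge0$ be affine. Then $w(t)=A(t)\psi$ has bound $K_1\max A$ and defect $K_1|A'|+K_2A^n$.
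\end{lemma}

\begin{proof}
(i) Let $A_k=A(0)+\delta\sum_{i=1}^kA'(i\delta)$ and $\delta_k=\delta A_k^{n-1}$. As $\delta\to0$, we have $\max\delta_k\to0$ and $\delta_1+\dots+\delta_k-\tau(k\delta)\to0$ uniformly in $k$. This is also true for $A(t)=\ve t$, since $n>0$. Let $v_k=J_{\delta_k}\cdots J_{\delta_1}f$ and $w_k=A_kv_k$. By Lemma~\ref{lem:tail} and \eqref{eq:W}, $v_k\le K'W$ for small $\delta$. Furthermore,
\[
w_k+\delta\cA w_k=A_k(v_k+\delta_k\cA v_k)=A_kv_{k-1}=w_{k-1}+\delta A'(k\delta)v_{k-1}.
\]
The convergence follows from \eqref{eq:CL}. For (ii), take $w_k=A(k\delta)\psi$.
\end{proof}

The first consequence is a global inequality of Harnack type.

\begin{lemma}\label{lem:harnack}
For $K\ge1$ and $\eta>0$ there is $\ve\in(0,1)$ such that, with $\tau=\ve^{n-1}/n$,
\[
S_1f\ge\ve S_\tau g
\]
for all $f,g\in\cK$ satisfying $f,g\le KW$ and $\|S_1f\|_1\ge\eta$.
\end{lemma}

\begin{proof}
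On $[0,1]$ consider $u(t)=S_tf$ and $w(t)=\ve t\,S_{\tau(t)}g$, as in Lemma~\ref{lem:curves}(i). The bound and the defect of $w$ are at most
\[
C\ve(1+\ve^{n-1})^{(d+\alpha)/\alpha}\le C(\ve+\ve^{\sigma/\alpha}),
\]
where $C=C(K)$. This tends to $0$ with $\ve$. For small $\ve$ we thus have $\|(u(t)-w(t))_+\|_1\ge\eta/2$ on $[0,1]$, and the result follows from Lemmas \ref{lem:gain}(i) and~\ref{lem:comp}.
\end{proof}

\subsection{Growth exponent}
We measure the size of $f\in\cK$ on the time scale $t>0$ by
\[
Q(f,t)=\max\Big\{\big\||x|^{d+\alpha}f\big\|_\infty,\ t^{(d+\alpha)/\alpha}\|f\|_\infty^{\sigma/\alpha}\Big\}.
\]
Then $Q(f,1)\le1$ if and only if $f\le W$, and
\begin{equation}\label{eq:Qscale}
Q(f^{h,R},h^{1-n}R^\alpha t)=hR^{d+\alpha}Q(f,t).
\end{equation}
Let $0\ne f\in\cK$ and $t>0$. Since $\sigma\neq0$, there are unique $h,R>0$ and $g\in\cK$ with
\begin{equation}\label{eq:normal}
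f=g^{h,R},\qquad h^{1-n}R^\alpha=t,\qquad hR^{d+\alpha}=Q(f,t).
\end{equation}
By \eqref{eq:Qscale}, $g\le W$. We call \eqref{eq:normal} the \emph{normal form} of $f$ at time $t$. Define
\[
k(t)=Q(S_{t-1}W_\Gamma,t),\qquad t\ge1.
\]
By \eqref{eq:scaling} and \eqref{eq:Qscale}, for $T\ge1$ we have
\begin{equation}\label{eq:submult}
Q\big(S_{(T-1)t}f,Tt\big)=Q(f,t)\,Q(S_{T-1}g,T)\le Q(f,t)\,k(T).
\end{equation}
In particular, $k(Tt)\le k(T)k(t)$. By \eqref{eq:tail}, $k$ is locally bounded. So Fekete's lemma gives
\[
\mu:=\lim_{t\to\infty}\frac{\log k(t)}{\log t}=\inf_{t>1}\frac{\log k(t)}{\log t}\in[-\infty,\infty).
\]
The next lemma will yield $\beta<\alpha$. It holds because the bulk of a solution keeps feeding its tail.

\begin{lemma}\label{lem:mu}
We have $\mu>0$.
\end{lemma}

\begin{proof}
Fix $0\ne\phi\in\cD$. For $\lambda\ge1$ let $\phi_\lambda=\lambda^{-d-\alpha}\phi(\cdot/\lambda)$. By \eqref{eq:W} and scaling,
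\begin{equation}\label{eq:phil}
\phi_\lambda\le CW,\qquad|\cA\phi_\lambda|\le C\lambda^{-\sigma}W,\qquad\|\phi_\lambda\|_1=\lambda^{-\alpha}\|\phi\|_1.
\end{equation}
Let $f=\sup_{j\ge0}\phi_{2^j}\in\cK$, and choose $T\in(0,1]$ with $S_Tf\neq0$. On $[0,T]$ we compare $u(t)=S_tf$ with $w(t)=(1+\ve t)\phi_{2^j}$, where $0<\ve\le1$. The defect of $w$ is at most $C(\ve+2^{-j\sigma})$. For large $j$ we have $\|(u(t)-w(t))_+\|_1\ge\|S_Tf\|_1/2$. By Lemmas \ref{lem:gain}(i) and~\ref{lem:comp}, there is $\ve>0$ such that $S_Tf\ge(1+\ve T)\phi_{2^j}$ for all large $j$.

Taking the supremum over $j\ge j_0$, with $j_0$ large, we get
\[
S_Tf\ge f^{h,R},\qquad R=2^{j_0},\quad h=(1+\ve T)R^{-d-\alpha}.
\]
We may assume that $B:=h^{1-n}R^\alpha=(1+\ve T)^{1-n}R^\sigma\ge2$. Let $t_i=T(1+B+\dots+B^{i-1})$, so that $t_i+1\le B^i$. By \eqref{eq:scaling} and induction, $S_{t_i}f\ge f^{h^i,R^i}$. Hence, by \eqref{eq:submult},
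\[
Q(f,1)\,k(t_i+1)\ge Q(S_{t_i}f,t_i+1)\ge(1+\ve T)^i\big\||x|^{d+\alpha}f\big\|_\infty.
\]
Thus $\mu\ge\log(1+\ve T)/\log B$.
\end{proof}

In contrast, a solution of small mass does not grow for a long time.

\begin{lemma}\label{lem:small}
There is $C_1$ with the following property. For every $T\ge3$ there is $\eta(T)>0$ such that, for $g\in\cK$,
\[
g\le W,\quad\|S_1g\|_1<\eta(T)\quad\Longrightarrow\quad Q(S_{T-1}g,T)\le C_1.
\]
The numbers $C_1$ and $\eta(T)$ do not depend on $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, $S_1g\le1$ and $S_2g\le Q_0|x|^{-d-\alpha}$, where $Q_0=(1+2C_0)^{(d+\alpha)/\alpha}$. Define $h$ and $R$ by $hR^{d+\alpha}=Q_0$ and $h^{1-n}R^\alpha=T$. If $\eta(T)$ is small, then Lemma~\ref{lem:smooth} gives $S_2g\le h$, so $S_2g\le W^{h,R}$. Using \eqref{eq:tail} again, we get $S_{T-1}g\le W^{h,R'}$ with $(R')^\alpha=(1+C_0)R^\alpha$. So we may take $C_1=Q_0(1+C_0)^{(d+\alpha)/\alpha}$.
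\end{proof}

Since $\sigma\ne0$, we may define $a$ and $b$ by
\begin{equation}\label{eq:system}
(n-1)a+\alpha b=1,\qquad(d+\alpha)b-a=\mu.
\end{equation}

\begin{theorem}\label{thm:growth}
We have $b>0$, and \eqref{eq:ab} holds with some $\beta\in[0,\alpha)$. For every $f\in\cK$ there is $C$ such that
\begin{equation}\label{eq:upper}
S_{t-1}f\le Ct^{-a}W(t^{-b}\,\cdot),\qquad t\ge1.
\end{equation}
Furthermore,
\begin{equation}\label{eq:lower}
\limsup_{t\to\infty}t^{a-db}\|S_{t-1}W_\Gamma\|_1>0.
\end{equation}
\end{theorem}

\begin{proof}
Let $k_*(t)=t^{-\mu}k(t)$. Then $k_*\ge1$ and $\log k_*(t)=o(\log t)$. We will prove that $k_*$ is bounded.

By Lemma~\ref{lem:mu}, we can fix $T\ge3$ with $C_1\le T^\mu/2$. Let $S_{t-1}W_\Gamma=g_t^{h,R}$ be the normal form at time $t$. We call $t$ \emph{regular} if $\|S_1g_t\|_1\ge\eta(T)$. By \eqref{eq:submult} and Lemma~\ref{lem:small},
\begin{equation}\label{eq:irregular}
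k_*(Tt)\le k_*(t)/2\qquad\text{if $t$ is not regular}.
\end{equation}
Since $k_*\ge1$, there are arbitrarily large regular times.

Let $t$ be regular. By Lemma~\ref{lem:harnack}, $S_1g_t\ge\ve S_\tau W_\Gamma$ with $\ve,\tau$ independent of $t$. For $r\ge2$, \eqref{eq:scaling} gives
\[
S_{r-1}g_t\ge\ve S_{r'-1}W_\Gamma,\qquad r'=1+\tau+\ve^{n-1}(r-2).
\]
The map $r\mapsto r'$ is onto $[1+\tau,\infty)$, and $C_2^{-1}\le r/r'\le C_2$ for a constant $C_2$. From the equality in \eqref{eq:submult} we obtain
\[
k_*(rt)\ge c_2\,k_*(t)\,k_*(r'),
\]
with $c_2>0$ independent of $r$ and $t$. Suppose that $t\ge2C_2$. We apply this inequality repeatedly, each time taking $rt$ as the next value of $r'$. This produces numbers $r_i$ with $2\le r_{i+1}/r_i\le C_2t$ and $k_*(r_i)\ge(c_2k_*(t))^i$. Since $\log k_*(r_i)=o(i)$, it follows that $c_2k_*(t)\le1$.

So $k_*$ is bounded on the set of regular times. Together with \eqref{eq:irregular} and submultiplicativity, this gives $k_*(Tt)\le\max\{k_*(t)/2,C\}$ for all $t\ge1$. Hence $k_*$ is bounded.

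By \eqref{eq:system}, the parameters $h$ and $R$ of the normal form at time $t$ are therefore comparable to $t^{-a}$ and $t^b$. At regular times, $\|S_{t-1}W_\Gamma\|_1\ge\eta(T)hR^d$, which proves \eqref{eq:lower}. For $f\in\cK$, \eqref{eq:submult} gives $Q(S_{t-1}f,t)\le Ct^\mu$, which is \eqref{eq:upper}.

Finally, $\|S_tW_\Gamma\|_1$ is bounded, so \eqref{eq:lower} yields $a\ge db$. Since $\mu>0$, we also have $a<(d+\alpha)b$. Thus $b>0$ and $\beta:=a/b-d\in[0,\alpha)$. Now \eqref{eq:ab} follows from the first equation in \eqref{eq:system}.
\end{proof}

\subsection{Nonlinear Ornstein--Uhlenbeck semigroup}
For $f\in\cK$ and $t\ge1$ we let
\[
\cO_tf=t^a\,S_{t-1}f(t^b\,\cdot).
\]
By \eqref{eq:scaling} and \eqref{eq:system}, $\cO_t\cO_r=\cO_{tr}$. These operators preserve order and are continuous in $L^1$. By \eqref{eq:upper}, each orbit is dominated by a multiple of $W$.

\begin{theorem}\label{thm:fixed}
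There is $0\ne F\in\cK$ such that $\cO_tF=F$ for all $t\ge1$.
\end{theorem}

\begin{proof}
Let $g_T$ be the lattice supremum of $\{\cO_tW_\Gamma\colon t\ge T\}$ in $L^1$. As $T\to\infty$, $g_T$ decreases to some $g\in\cK$. By \eqref{eq:lower}, $g\ne0$. For $r\ge1$ we have $\cO_rg_T\ge g_{rT}\ge g$, so $\cO_rg\ge g$. Consequently $\cO_rg$ increases with $r$. Its limit $F$ belongs to $\cK$ and satisfies $F\ge g$. By continuity, $\cO_tF=\lim_{r\to\infty}\cO_{tr}g=F$.
\end{proof}

We fix such an $F$, define $\Psi_t^A$ by \eqref{eq:Psi}, and write $\Psi_t=\Psi_t^1$. Equivalently,
\begin{equation}\label{eq:PsihR}
\Psi_t^A=F^{h,R},\qquad\text{where}\quad hR^{d+\beta}=A,\quad h^{1-n}R^\alpha=t.
\end{equation}
This is a bijection between the pairs $(h,R)$ and the pairs $(A,t)$. For all $h,R>0$,
\begin{equation}\label{eq:Psiscale}
(\Psi^A_t)^{h,R}=\Psi^{hR^{d+\beta}A}_{h^{1-n}R^\alpha t},\qquad\text{in particular}\quad\Psi^A_t=A\Psi_{A^{n-1}t}.
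\end{equation}
Theorem~\ref{thm:fixed} says that $S_rF=\Psi_{1+r}$. By \eqref{eq:scaling}, $S_r\Psi_t^A=\Psi^A_{t+r}$.

Monotonicity in $A$ follows from the homogeneity argument of B\'enilan and Crandall \cite{BC}. For $A\ge1$ and $0<t_0<t$,
\[
\Psi_t\le S_{t-t_0}(A\Psi_{t_0})=A\Psi_{t_0+A^{n-1}(t-t_0)}.
\]
Letting $t_0\to0$, we get $\Psi_t\le\Psi_t^A$. The general case follows from \eqref{eq:Psiscale}.

\begin{lemma}\label{lem:H}
The profile $F$ is positive a.e.\ in $\Gamma$. The function $H(\ell)=\ell^{(1-n)d/\alpha}|\{F>\ell\}|$ is non-increasing on $(0,\infty)$, and $H(\ell)\to\infty$ as $\ell\to0$.
\end{lemma}

\begin{proof}
Let $0\neq\phi\in\cD$, and let $\phi_\lambda$ be as in \eqref{eq:phil}. On $[0,1/2]$ we compare $u(t)=\Psi_{1/2+t}$ with $w(t)=\ve t\phi_\lambda$. The bound and the defect of $w$ are at most $C(\ve+\ve^n)$, uniformly in $\lambda\ge1$. By Lemmas \ref{lem:gain}(i) and~\ref{lem:comp},
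\[
F\ge c(\phi)\,\phi_\lambda,\qquad\lambda\ge1.
\]
Taking $\lambda=1$ and $\phi=J_\delta W_\Gamma$, which tends to $W_\Gamma$ as $\delta\to0$, we see that $F>0$ a.e.\ in $\Gamma$. Varying $\lambda$, we get $|\{F>\ell\}|\ge c\ell^{-d/(d+\alpha)}$ for small $\ell$. So $H(\ell)\ge c\ell^{-d\sigma/(\alpha(d+\alpha))}\to\infty$. Finally, by \eqref{eq:PsihR},
\begin{equation}\label{eq:levels}
|\{\Psi^A_t>\ell\}|=t^{d/\alpha}\ell^{(n-1)d/\alpha}H(\ell/h),\qquad h=A^{\alpha b}t^{-a}.
\end{equation}
The left-hand side is non-decreasing in $A$, so $H$ is non-increasing.
\end{proof}

This completes the proof of the existence part of Theorem~\ref{thm:1}.

\section{Asymptotic behavior for the nonlinear semigroup}

The main step is to shrink the gap between two self-similar barriers by a fixed factor. A change of amplitude also changes the speed of a solution, so we have to keep track of time shifts.

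\begin{lemma}\label{lem:contraction}
For each $\ve_0\ge1$ there are $\eta,\kappa\in(0,1)$ with the following property. Let $t>0$ and
\[
\Psi^{A_-}_{t+\theta_-}\le f\le\Psi^{A_+}_{t+\theta_+},\qquad\log(A_+/A_-)=\ve\in(0,\ve_0],\qquad|\theta_\pm|\le\eta\ve t.
\]
Put $\ve'=(1-\kappa)\ve$. Then there are $A'_\pm\in[A_-,A_+]$ and $\theta'_\pm$ such that
\[
\Psi^{A'_-}_{2t+\theta'_-}\le S_tf\le\Psi^{A'_+}_{2t+\theta'_+},\qquad\log(A'_+/A'_-)=\ve',\qquad|\theta'_\pm|\le\eta\ve'\cdot2t.
\]
If $n=1$, then $\theta'_\pm=\theta_\pm$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} and \eqref{eq:Psiscale}, we may assume that the given time is $1$ and $A_-=1$. From now on $t$ runs over $[1,2]$. We require $\eta\ve_0\le1/2$. The constants below may depend on $\ve_0$, but not on $\ve$, $\eta$, $\kappa$ or $f$. Let
\[
u(t)=S_{t-1}f,\qquad w_\pm(t)=\Psi^{A_\pm}_{t+\theta_\pm}.
\]

\emph{Step 1. Three ranges of values.}
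Choose $B$ such that $A^{\alpha b}t^{-a}\in[1/B,B]$ for $1\le A\le e^{\ve_0}$ and $1\le t\le2$. By Lemma~\ref{lem:H}, there are three disjoint intervals $I_j=[l_j,r_j]\subset(0,\infty)$ with $H(Bl_j)\ge H(r_j/B)+1$. Write $\Lambda_j=\Lambda_{I_j}$. For $1/B\le h<h'\le B$,
\[
\int_{I_j}\big(H(\ell/h')-H(\ell/h)\big)\frac{\mathrm d\ell}\ell
=\int_{l_j/h'}^{l_j/h}H(\ell)\frac{\mathrm d\ell}\ell-\int_{r_j/h'}^{r_j/h}H(\ell)\frac{\mathrm d\ell}\ell\ \ge\ \log\frac{h'}h .
\]
The integrand on the left is non-negative. So \eqref{eq:levels} gives $c_1>0$ such that
\[
\Lambda_j(\Psi_t^{e^\ve})-\Lambda_j(\Psi_t^1)\ge7c_1\ve,\qquad j=1,2,3.
\]
Next, $\Lambda_j(F^{h,R})=hR^d\int_{I_j/h}|\{F>\ell\}|\ud\ell$. Hence $\Lambda_j(\Psi_r^A)$ is a locally Lipschitz function of $(A,r)\in(0,\infty)^2$. We may therefore fix $\eta$ so small that
\begin{equation}\label{eq:gap}
\Lambda_j(w_+(t))-\Lambda_j(w_-(t))\ge6c_1\ve,\qquad j=1,2,3.
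\end{equation}

\emph{Step 2. Choosing the barrier to move.}
Let $\Delta_-(t)$ be the median of the three numbers $\Lambda_j(u(t))-\Lambda_j(w_-(t))$. Let $\Delta_+(t)$ be the median of the three numbers $\Lambda_j(w_+(t))-\Lambda_j(u(t))$. Both functions are continuous, and $\Delta_-+\Delta_+\ge6c_1\ve$ by \eqref{eq:gap}. Put
\[
\chi_\pm=\frac{(\Delta_\pm-2c_1\ve)_+}{(\Delta_--2c_1\ve)_++(\Delta_+-2c_1\ve)_+}.
\]
Then $\chi_\pm\ge0$ are continuous, $\chi_-+\chi_+=1$, and $\Delta_\pm\ge2c_1\ve$ on $\operatorname{supp}\chi_\pm$.

\emph{Step 3. Moving the barriers.}
Define
\[
A_\pm(t)=A_\pm\exp\Big(\mp\kappa\ve\int_1^t\chi_\pm\Big),\qquad
\tau_\pm(t)=A_\pm^{n-1}(1+\theta_\pm)+\int_1^tA_\pm(r)^{n-1}\ud r,
\]
and $\tilde w_\pm(t)=A_\pm(t)\Psi_{\tau_\pm(t)}$. Then $\tilde w_\pm(1)=w_\pm(1)$. By Lemma~\ref{lem:curves}(i), the curves $u$ and $\tilde w_\pm$ have a common bound $K=K(\ve_0)$, and $\tilde w_\pm$ has defect $C\kappa\ve\chi_\pm$. By \eqref{eq:Psiscale},
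\[
\tilde w_\pm(t)=\Psi^{A_\pm(t)}_{t+\theta_\pm(t)},\qquad\text{where}\quad t+\theta_\pm(t)=A_\pm(t)^{1-n}\tau_\pm(t).
\]
The oscillation of $\log A_\pm(t)$ is at most $\kappa\ve$, so $|\theta_\pm(t)-\theta_\pm|\le C\kappa\ve$. For small $\kappa$, the Lipschitz property from Step 1 gives
\[
|\Lambda_j(\tilde w_\pm(t))-\Lambda_j(w_\pm(t))|\le C\kappa\ve\le c_1\ve.
\]

Let $t\in\operatorname{supp}\chi_-$. Then $\Lambda_j(u(t))-\Lambda_j(\tilde w_-(t))\ge c_1\ve$ for at least two values of $j$. By Lemma~\ref{lem:gain}(ii), $G_K(u(t),\tilde w_-(t))\ge c\ve$. In the same way, $G_K(\tilde w_+(t),u(t))\ge c\ve$ for $t\in\operatorname{supp}\chi_+$. If $\kappa$ is small, then Lemma~\ref{lem:comp} applies to both pairs, and
\begin{equation}\label{eq:pushed}
\tilde w_-(2)\le u(2)\le\tilde w_+(2).
\end{equation}
Take $A'_\pm=A_\pm(2)$ and $\theta'_\pm=\theta_\pm(2)$. Since $\chi_-+\chi_+=1$, we have $\log(A'_+/A'_-)=(1-\kappa)\ve$. Also, $|\theta'_\pm|\le(\eta+C\kappa)\ve\le2\eta(1-\kappa)\ve$ for small $\kappa$. If $n=1$, then $\theta_\pm(t)$ is constant.
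\end{proof}

\begin{corollary}\label{cor:strict}
There is $\iota>0$ such that $\Psi^{AB}_t\ge B^\iota\Psi^A_t$ for all $A,t>0$ and $B\ge1$.
\end{corollary}

\begin{proof}
For $n=1$ take $\iota=1$. Let $n\ne1$. In the preceding proof take $\ve_0=1$, $f=\Psi_1^{e^\ve}$ and $\theta_\pm=0$. Then $\Delta_+=0$, so $\chi_-=1$, and \eqref{eq:pushed} gives
\[
\Psi_2^{e^\ve}\ge e^{\kappa\ve}\Psi_\tau,\qquad\tau=1+\int_0^1e^{(n-1)\kappa\ve r}\ud r .
\]
Write $\tau=2D^{n-1}$. Then $\log D=\kappa\ve/4+O(\ve^2)$ and $\Psi_\tau=D^{-1}\Psi_2^D$. So $\Psi_2^{e^\ve}\ge e^{\kappa\ve/2}\Psi_2$ for all small $\ve>0$. By \eqref{eq:Psiscale} and iteration, the result holds with $\iota=\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We have $S_tf\ne0$ for small $t$, so after a dilation we may assume that $S_1f\neq0$. We apply Lemma~\ref{lem:harnack} to $f$ and $F$ in both orders, and get $S_1f\ge\ve\Psi_{1+\tau}$ and $S_\tau f\le\ve^{-1}\Psi_2$. Hence, with $A_-=\ve$, $A_+=1/\ve$ and some $\theta_\pm\in\R$,
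\begin{equation}\label{eq:trap}
\Psi^{A_-}_{t+\theta_-}\le S_tf\le\Psi^{A_+}_{t+\theta_+}
\end{equation}
for all large $t$. In particular, $S_tf$ never vanishes identically. If $n=1$, then applying Lemma~\ref{lem:harnack} to $S_1f$ and $F$ instead, we get \eqref{eq:trap} with $\theta_\pm=0$.

Once \eqref{eq:trap} holds, it holds at all later times with the same parameters. So the condition on $\theta_\pm$ in Lemma~\ref{lem:contraction} can always be met by waiting. Finitely many applications of the lemma reduce $\log(A_+/A_-)$ to at most $1$. We wait again, until a time $t_*$, and then iterate the lemma with $\ve_0=1$. The corresponding $\kappa$ does not depend on $f$. At time $2^it_*$ we obtain \eqref{eq:trap} with
\[
\log(A_+/A_-)\le(1-\kappa)^i,\qquad|\theta_\pm|\le(1-\kappa)^i2^it_*.
\]
The intervals $[A_-,A_+]$ are nested and shrink to a point $A>0$. Let $\omega=-\log_2(1-\kappa)$. For every $t\ge t_*$ we then have \eqref{eq:trap} with parameters satisfying $|A_\pm-A|+|\theta_\pm|/t\le Ct^{-\omega}$.

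If $n=1$, then $\theta_\pm=0$ and \eqref{eq:main} follows. If $n\ne1$, write $t+\theta_\pm=B_\pm^{n-1}t$, so that $|B_\pm-1|\le Ct^{-\omega}$. By \eqref{eq:Psiscale}, $\Psi^{A_\pm}_{t+\theta_\pm}=B_\pm^{-1}\Psi_t^{A_\pm B_\pm}$. Corollary~\ref{cor:strict} absorbs the factors $B_\pm^{-1}$, and \eqref{eq:main} follows again.

For the estimate in $L^q$ we use $(x-y)^q\le x^q-y^q$ for $x\ge y\ge0$, and the fact that $\|\Psi^A_t\|_q^q$ is a constant times a power of $A$ times a power of $t$. For $n=1$ we have $\Psi^A_t=A\Psi_t$, which gives the last assertion.
\end{proof}

\begin{remark}\label{rem:uniform}
If $f\le KW$ and $\|S_1f\|_1\ge\eta$, then the proof gives \eqref{eq:main} for $t\ge t_0$, where $C$ and $t_0$ depend on $f$ only through $K$ and $\eta$.
\end{remark}

Put $\cM(0)=0$. By \eqref{eq:main}, $\lim_{t\to\infty}t^a\|S_tf\|_\infty=\cM(f)^{\alpha b}\|F\|_\infty$. It follows that $\cM$ is monotone on $\cK$ and
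\begin{equation}\label{eq:M}
\cM(S_tf)=\cM(f),\qquad\cM(f^{h,R})=hR^{d+\beta}\cM(f),\qquad\cM(\Psi^A_t)=A.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Only the converse remains. Apply \eqref{eq:main} to $\tilde F$. Comparing the $L^\infty$ norms gives $\tilde a=a$, and comparing the $L^1$ norms then gives $\tilde b=b$. Thus $\tilde F=\cO_t\tilde F\to\Psi_1^A$ in $L^1$, where $A=\cM(\tilde F)$.
\end{proof}

\subsection{Arbitrary initial data}
We need two more estimates. The first is a H\"older bound for $\cM$.

\begin{lemma}\label{lem:holder}
Let $\omega'=\omega/(\omega+\beta b)$. If $g,\tilde g\in\cK$, $\tilde g\le g\le KW$ and $\cM(g)=1$, then
\[
\cM(\tilde g)\ge1-C(K)\|g-\tilde g\|_1^{\omega'}.
\]
\end{lemma}

\begin{proof}
We first show that $\|S_1g\|_1\ge2\eta$ for some $\eta=\eta(K)>0$. By \eqref{eq:tail}, $S_2g\le Q_0|x|^{-d-\alpha}$ with $Q_0=Q_0(K)$. Given $R$, let $h=Q_0R^{-d-\alpha}$. If $\|S_1g\|_1$ is small enough, then $S_2g\le W^{h,R}$ by Lemma~\ref{lem:smooth}. By \eqref{eq:M} we then have $1\le Q_0R^{\beta-\alpha}\cM(W_\Gamma)$, which is false for large $R$.

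We may assume that $\xi=\|g-\tilde g\|_1$ is positive and small. Then Remark~\ref{rem:uniform} applies to both $g$ and $\tilde g$. We have $\|\Psi_t^A\|_1=A^\lambda t^{-\beta b}\|F\|_1$, where $\lambda=b(\alpha+(n-1)d)>0$. Since $\|S_t\tilde g\|_1\ge\|S_tg\|_1-\xi$, we obtain
\[
\big(\cM(\tilde g)+Ct^{-\omega}\big)^\lambda\ge(1-Ct^{-\omega})^\lambda-Ct^{\beta b}\xi,\qquad t\ge t_0.
\]
Now take $t=\xi^{-1/(\omega+\beta b)}$.
\end{proof}

The second estimate bounds a solution in terms of $\cM$.

\begin{lemma}\label{lem:QM}
For $0<\ve\le\mu$ there is $C=C(\ve)$ such that
\[
Q(S_{t-1}f,t)\le C\big(t^\ve Q(f,1)+t^\mu\cM(f)^{\sigma b}\big),\qquad f\in\cK,\ t\ge1.
\]
\end{lemma}

\begin{proof}
Let $f\neq0$ and $q(t)=Q(S_{t-1}f,t)$. Choose $T\ge3$ with $C_1\le T^\ve$, and let $S_{t-1}f=g^{h,R}$ be the normal form at time $t$. A computation using \eqref{eq:ab} and \eqref{eq:system} shows that
\begin{equation}\label{eq:QA}
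hR^{d+\alpha}=t^\mu(hR^{d+\beta})^{\sigma b}\qquad\text{whenever }h^{1-n}R^\alpha=t.
\end{equation}
If $\|S_1g\|_1<\eta(T)$, then $q(Tt)\le T^\ve q(t)$ by Lemma~\ref{lem:small}. Otherwise $\cM(g)\ge c(T)$ by Lemma~\ref{lem:harnack}. In that case $hR^{d+\beta}\le C\cM(f)$, so $q(t)\le Ct^\mu\cM(f)^{\sigma b}$ by \eqref{eq:QA}. In both cases,
\[
q(Tt)\le\max\big\{T^\ve q(t),\,Ct^\mu\cM(f)^{\sigma b}\big\}.
\]
Induction gives the result for $t=T^i$, and \eqref{eq:submult} extends it to all $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
\emph{Step 1. Convergence.}
Let $u_t=t^aS_tf(t^b\,\cdot)$, and let $u_{t,k}$ be defined in the same way from $f\wedge kW$. By \eqref{eq:M}, $\cM(u_{t,k})\le A$. For $0<A'<A$, Theorem~\ref{thm:2} and monotonicity in $k$ give
\begin{equation}\label{eq:liminf}
u_t\ge u_{t,k}\ge\Psi_1^{A'},\qquad k\ge k_0(A'),\ t\ge t_0(A').
\end{equation}
If $A=\infty$, we conclude by Corollary~\ref{cor:strict} and the positivity of $F$.

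Let $A<\infty$, and suppose that the convergence fails. By \eqref{eq:liminf}, there are $\eta>0$ and a compact set $Z\subset\Gamma$ such that $|Z\cap\{u_t>\Psi_1^A+\eta\}|>\eta$ for some arbitrarily large $t$. Let $A'\in[A/2,A)$. For suitable $t$ and $k$ we get
\[
u_{t,k}\ge g:=\Psi_1^{A'}+\eta\ind_E,\qquad\text{where }E\subseteq Z,\ |E|>\eta.
\]
So $\cM(g)\le A$. The constants in the next paragraph do not depend on $A'$ or $E$.

We have $g\le KW$. Take $\zeta\in C_c^\infty(\Gamma)$ with $\ind_Z\le\zeta\le1$. By \eqref{eq:weak}, there is $T>0$ such that
\[
\|(S_rg-\Psi^{A'}_{1+r})_+\|_1\ge\int(S_rg-\Psi^{A'}_{1+r})\zeta\ge\eta^2/2,\qquad0\le r\le T.
\]
Let $w(r)=(1+\ve r)S_{\tau(r)}\Psi_1^{A'}$ be as in Lemma~\ref{lem:curves}(i). Its defect is at most $C\ve$, and $\|w(r)-\Psi^{A'}_{1+r}\|_1\le\eta^2/4$ for small $\ve$. By Lemmas \ref{lem:gain}(i) and~\ref{lem:comp}, $S_Tg\ge w(T)$ for some fixed $\ve>0$. Thus $A\ge\cM(g)\ge(1+\ve T)A'$. This is a contradiction when $A'$ is close to $A$.

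\emph{Step 2. Case $\gamma\le d+\beta$.}
By monotonicity we may take $\gamma=d+\beta$. For $t\ge1$, scaling gives $u_t=S_1(t^a\wedge|x|^{-\gamma})\ge S_1f$. Suppose that $A<\infty$. By Step 1, $S_1f\le\Psi_1^A\le CW$. Let $g=\ind_{\Gamma\cap B_1}$. For $R\ge1$ we have $f\ge R^{-\gamma}g(\cdot/R)$, so \eqref{eq:scaling} yields
\[
S_{R^{-1/b}}\,g\le CR^{\beta-\alpha}|x|^{-d-\alpha}.
\]
Letting $R\to\infty$, we get $g=0$, a contradiction.

\emph{Step 3. Case $\gamma>d+\beta$.}
We may assume $\gamma<d+\alpha$. Let $f_k=f\wedge2^{k(d+\alpha-\gamma)}W$ on $\Gamma$, and let $A_k=\cM(f_k)$. Then $A_k\uparrow A$. Fix a large $k$ and put
\[
R=2^k,\qquad h=A_kR^{-d-\beta},\qquad t=h^{1-n}R^\alpha .
\]
Since $f_0\le f_k\le W^{1,R}$, we have $cR^{-d-\beta}\le h\le C$. So $t$ lies between constant multiples of $R^\alpha\wedge R^{1/b}$ and $R^\alpha\vee R^{1/b}$. In particular $t\ge1$, and $t^\ve\le CR^{\gamma-d-\beta}$ for a small $\ve$ independent of $k$.

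We have $Q(f_k,1)=R^{d+\alpha-\gamma}$. Therefore Lemma~\ref{lem:QM} and \eqref{eq:QA} give $Q(S_{t-1}f_k,t)\le ChR^{d+\alpha}$. Write $S_{t-1}f_k=g^{h,R}$ and $S_{t-1}f_{k-1}=\tilde g^{h,R}$. By \eqref{eq:Qscale}, $\tilde g\le g\le KW$ with $K$ independent of $k$. By \eqref{eq:M}, $\cM(g)=1$ and $\cM(\tilde g)=A_{k-1}/A_k$. Since $f_k=f_{k-1}$ on $B_{R/2}$,
\[
\|g-\tilde g\|_1\le\frac{\|f_k-f_{k-1}\|_1}{hR^d}\le\frac{CR^{d-\gamma}}{hR^d}\le CR^{d+\beta-\gamma}.
\]
Lemma~\ref{lem:holder} now gives $A_{k-1}/A_k\ge1-C2^{-k(\gamma-d-\beta)\omega'}$. Hence the sequence $A_k$ is bounded.
\end{proof}

\subsection{Applications}\label{sec:appl}
We first identify $\beta$ and $\cM$ in the two cases that have a conservation law. For $p=2$, let $P_t^\Gamma$ be the semigroup of the isotropic $\alpha$-stable process killed outside $\Gamma$. Let $M_\Gamma$ be its Martin kernel with pole at infinity. By \cite[Theorem 3.2]{BB}, $M_\Gamma$ is locally bounded on $\Rd$, positive in $\Gamma$ and homogeneous of some degree $\beta_\Gamma\in[0,\alpha)$. By \cite[Theorem 3.1]{BKLP}, $P_t^\Gamma M_\Gamma=M_\Gamma$. Both results hold for every cone.

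\begin{theorem}\label{thm:conserved}
Assume that $p=2$ and let $M=M_\Gamma$, or assume that $\Gamma=\Rd$ and let $M=1$. Then $\beta$ is the homogeneity degree of $M$, and $\cM(f)=\int fM\big/\int FM$. For every non-zero $f\ge0$ with $\int fM<\infty$,
\[
\lim_{t\to\infty}\int\big|S_tf-\Psi_t^{\cM(f)}\big|\,M=0.
\]
For $f\in\cK$ the integral is $O(t^{-\omega})$.
\end{theorem}

\begin{proof}
Note that $WM\in L^1$. We claim that
\begin{equation}\label{eq:cons}
\int(S_tf)M=\int fM,\qquad f\in\cK.
\end{equation}
Suppose this is true. Applying it to $F$ and using \eqref{eq:Psi}, we see that $M$ has degree $\beta$. So $\int\Psi^A_tM=A\int FM$. For $f\in\cK$, the formula for $\cM(f)$ and the rate now follow from \eqref{eq:main}. For general $f$, let $f_k=f\wedge kW$. By monotone convergence,
\[
\int(S_tf-S_tf_k)M=\int\big(\Psi_t^{\cM(f)}-\Psi_t^{\cM(f_k)}\big)M=\int(f-f_k)M.
\]
The integrands are non-negative, and the last integral tends to $0$ as $k\to\infty$. This gives the theorem, so it remains to prove \eqref{eq:cons}.

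\emph{Step 1. Case $p=2$, $m=1$.}
Here $(\cE,V)$ is the Dirichlet form of the killed process, so $S_t=P_t^\Gamma$. Thus \eqref{eq:cons} follows from symmetry and the invariance of $M_\Gamma$. By what we have just proved,
\begin{equation}\label{eq:linmass}
\lim_{r\to\infty}r^{\beta_\Gamma/\alpha}\|P_r^\Gamma f\|_1=c\int fM_\Gamma,\qquad f\in\cK,
\end{equation}
with $c>0$ independent of $f$.

\emph{Step 2. Case $p=2$, $m$ arbitrary.}
Let $u=J_\delta f$ and $v=u^m$. By \eqref{eq:range}, $v\in L^1\cap L^\infty$. The proof of \eqref{eq:ideal}, with $\phi=v$, shows that $v$ lies in the Dirichlet space of $P_t^\Gamma$. By \eqref{eq:res}, $v$ is in the domain of the $L^2$ generator, which maps it to $(u-f)/\delta$. Hence
\[
\int_T^{2T}P_r^\Gamma(f-u)\ud r=\delta\big(P_T^\Gamma v-P_{2T}^\Gamma v\big).
\]
We integrate over $\Gamma$ and let $T\to\infty$. The right-hand side stays bounded. Since $\beta_\Gamma<\alpha$, \eqref{eq:linmass} forces $\int uM_\Gamma=\int fM_\Gamma$. Now \eqref{eq:cons} follows from \eqref{eq:CL}, Lemma~\ref{lem:tail} and dominated convergence.

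\emph{Step 3. Case $\Gamma=\Rd$.}
Let $u$ and $v$ be as in Step 2. Take $\zeta\in C_c^\infty(\Rd)$ with $\ind_{B_1}\le\zeta\le1$, and let $\zeta_R=\zeta(\cdot/R)$. By \eqref{eq:res}, it suffices to show that $\cE(v,\zeta_R)\to0$ as $R\to\infty$.

Outside $B_{R/2}$ we have $v\le\ell:=CR^{-m(d+\alpha)}$. Testing \eqref{eq:res} with $v\wedge\ell$ gives $\cE(v,v\wedge\ell)\le\ell\|f\|_1/\delta$. By H\"older's inequality, the pairs $x,y\notin B_{R/2}$ contribute at most
\[
C\ell^{(p-1)/p}[\zeta_R]\le CR^{-(\sigma+\alpha)/p}
\]
to $|\cE(v,\zeta_R)|$. All other pairs with $\zeta_R(x)\ne\zeta_R(y)$ satisfy $|x-y|\ge R/2$, and they contribute at most $CR^{-\alpha}\int W^n$.
\end{proof}

For $\Gamma=\Rd$, the functions $\Psi^A_t$ are thus the Barenblatt solutions, and Theorem~\ref{thm:2} gives a polynomial rate of convergence to them. We finish with the dependence of $\beta$ on the cone, for arbitrary $p$ and $m$.

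\begin{corollary}\label{cor:beta}
If $\Gamma\subseteq\Gamma'$ are cones, then $\beta(\Gamma)\ge\beta(\Gamma')$, with strict inequality if $|\Gamma'\setminus\Gamma|>0$. In particular, $\beta(\Gamma)>0$ if $|\Gamma^c|>0$. Furthermore, $\beta(\Gamma)\to\alpha$ as $|\Gamma\cap B_1|\to0$.
\end{corollary}

\begin{proof}
We mark the objects associated with $\Gamma'$ by a prime. Since $V\subseteq V'$, Lemma~\ref{lem:comp} remains valid when the upper curve is taken in $\Gamma'$. In particular $\Psi_{1+t}\le S'_tF$, so $a\ge a'$. By \eqref{eq:ab}, $\beta\ge\beta'$.

Suppose that $\beta=\beta'$ and $|\Gamma'\setminus\Gamma|>0$. By \eqref{eq:M}, $\cM'(\Psi_r)=\cM'(F)$ for all $r>0$. By \eqref{eq:main}, the integral of $S'_tF$ over $\Gamma'\setminus\Gamma$ is bounded below on some interval $[t_0,t_0+1]$. On this interval we use Lemma~\ref{lem:curves}(i) in $\Gamma$ with amplitude $1+\ve(t-t_0)$. For small $\ve>0$, Lemmas \ref{lem:gain}(i) and~\ref{lem:comp} give $S'_{t_0+1}F\ge(1+\ve)\Psi_r$ with some $r>0$. Hence $\cM'(F)\ge(1+\ve)\cM'(F)$, a contradiction.

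Finally, let $T\ge3$. If $|\Gamma\cap B_1|$ is small enough, then $\|W_\Gamma\|_1<\eta(T)$. Lemma~\ref{lem:small} then gives $k(T)\le C_1$, so $\mu\le\log C_1/\log T$. By \eqref{eq:system}, $\alpha-\beta=\mu/b$, and $1/b$ is bounded independently of $\Gamma$. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
Let $v$ be positive in $\Gamma$, zero elsewhere and homogeneous of degree $\lambda$. The integral defining $Lv$ converges at infinity only if $\lambda<\alpha/(p-1)$. For $d\ge2$, $p>2$ and narrow cones, Corollary~\ref{cor:beta} gives $\beta>\alpha/(p-1)$. So the identity between $\beta$ and the degree of the Martin kernel, valid for $p=2$ and all $m$, does not extend to $p>2$.
\end{remark}

\end{document}
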